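\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Finite projective Hjelmslev planes with relatively prime invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A finite projective Hjelmslev plane has two invariants: the order $r$ of its underlying projective plane, and the number $t$ such that every neighbour class has $t^2$ elements. We prove that $r$ need not divide $t$. Every finite projective plane of sufficiently large order $r$ underlies a Hjelmslev plane for which $t>1$ is a prime power relatively prime to $r$. We also prove that, for every prime power $r$, the possible values of $t$ have positive lower density, whereas the values given by the Drake--Lenz recursion have density zero. The main tool is a recursion which raises $r$ by one.
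\end{abstract}

\section{Introduction}

Projective Hjelmslev planes, axiomatized by Wilhelm Klingenberg in 1954 \cite{Kli}, are geometries in which any two points are joined, but points that lie close together are joined more than once. Identifying such neighbouring points, and likewise neighbouring lines, leaves an ordinary projective plane. The planes over finite chain rings are the basic finite examples. Many others occur as spheres in affine buildings of type $\widetilde{\mathsf A}_2$, see \cite{HVM}.

Erwin Kleinfeld \cite{Kle} attached to each finite projective Hjelmslev plane a pair of invariants, now written $(t,r)$. The existence problem asks which values of $t$ occur when $r$ is the order of a given projective plane. Kleinfeld showed that $t=1$ or $t\ge r$, and David Drake \cite{Dr74} excluded further pairs. We refer to \cite{DJ} for a survey and to \cite{Kep} for the history.

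On the constructive side, Robert Craig \cite{Cra} obtained $t=r$ and Benno Artmann \cite{Art} all powers of $r$. The first other values are due to Drake and Hanfried Lenz \cite{DL}: if $(t,r)$ occurs and $q$ is a prime power with
\begin{equation}\label{lenz}
2(r+1)\le q+1\le t(r+1),
\end{equation}
then $(tq,r)$ occurs as well. Further constructions were given by Drake \cite{Dr75}, Drake and Ernest Shult \cite{DS}, Dieter Jungnickel \cite{Jun} and Sharad Sane \cite{San}, among others. In every example with $t>1$ that we know of, $r$ divides $t$. The recursions keep $r$ fixed and multiply $t$, so they cannot decide whether this divisibility is necessary. Moreover, the integers obtained from the powers of $r$ by iterating (\ref{lenz}) are rare. Their consecutive divisors have ratio at most $r+1$, so only $O(x/\log x)$ of them lie below $x$, by \cite{Sai}.

Here we show that the divisibility is not necessary, and that the values of $t$ are not rare. Like Drake and Lenz, we work with a system of $r+1$ auxiliary matrices and substitute matrices for their entries. The new step is to add one more matrix to such a system. This requires the old matrices to give up exactly those pairs of points that the new one will join. We achieve it by bending lines in large affine planes and by choosing the remaining data at random. The least number of lines joining two neighbours then drops by at most $48$. Since this number equals $s$ for a chain ring with residue field $\F_s$, we can move from a prime power $s$ to every slightly larger $r$, while $t$ remains a power of $s$.

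\section{Preliminaries and Main Results}

\subsection{Hjelmslev planes}

A \emph{projective Hjelmslev plane} (\emph{PH-plane}) \emph{over} a projective plane $\Pi$ is an incidence structure with an epimorphism onto $\Pi$ which satisfies the following axioms.
\begin{itemize}
\item[(H1)] Two distinct points lie on exactly one line if their images differ, and on at least two lines if their images coincide.
\item[(H2)] Two distinct lines meet in exactly one point if their images differ, and in at least two points if their images coincide.
\end{itemize}
In the finite case all fibres of the epimorphism have the same size $t^2$, see \cite{Kle}. If $\Pi$ has order $r$, we speak of a $(t,r)$-PH-plane.

\subsection{Systems}

We regard a relation $A\subseteq X\times Y$ also as a bipartite graph. The \emph{column} of $y\in Y$ is its set of neighbours in $X$, and the \emph{row} of $x\in X$ is its set of neighbours in $Y$. From now on, the word neighbour has this graph theoretic meaning. We often use K\"onig's theorem that the edges of a bipartite graph of maximum degree $d$ can be partitioned into $d$ matchings.

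A \emph{$k$-system of order $t$} consists of two sets $X,Y$ of size $t^2$ and $k$ relations $A_j\subseteq X\times Y$, each regular of degree $t$, satisfying (S1) below. The index $j$ is called a \emph{colour}. The system is \emph{$\mu$-complete} if it also satisfies (S2).
\begin{itemize}
\item[(S1)] Two columns of different colours have exactly one common element, and so do two rows of different colours.
\item[(S2)] Any two distinct elements of $X$, and any two distinct elements of $Y$, have at least $\mu$ common neighbours in some $A_j$.
\end{itemize}
These are the auxiliary matrices of \cite{DL}, and the next lemma is the standard way of using them.

\begin{lemma}\label{plane}
If $\Pi$ has order $r$ and there is a $2$-complete $(r+1)$-system of order $t$, then there is a $(t,r)$-PH-plane over $\Pi$.
\end{lemma}
\proof Partition the flags of $\Pi$ into $r+1$ perfect matchings, one for each colour. For a point $p$ and a line $L$ of $\Pi$, declare $(p,x)$ and $(L,y)$ incident if $(p,L)$ is a flag, of colour $j$ say, and $(x,y)\in A_j$. Then (S1) and (S2) give (H1) and (H2). \qed

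Let $s$ be a prime power and $R=\F_s[\eps]/(\eps^n)$. The \emph{classical system} has $X=Y=R^2$ and colours $\F_s\cup\{\infty\}$. It relates $(a,z)$ to $(a',z')$ when
$$z+z'=j(a+a')+\eps aa'\quad(\mbox{colour }j\in\F_s),\qquad a+a'=\eps zz'\quad(\mbox{colour }\infty).$$
These relations are symmetric. Columns of different colours are lines with different directions modulo $\eps$, so (S1) holds. For distinct $(a,z)$ and $(\tilde a,\tilde z)$, either $z-\tilde z=(j+\eps b)(a-\tilde a)$ for some $j\in\F_s$ and $b\in R$, or $a-\tilde a\in\eps R(z-\tilde z)$. In the first case their common neighbours in colour $j$ correspond to the elements
\begin{equation}\label{coset}
a'\in b+\eps^{n-1-i}R,
\end{equation}
where $i$ is the $\eps$-adic valuation of $a-\tilde a$. There are $s^{i+1}$ of these. The second case is the same with the coordinates interchanged. Hence this is an $s$-complete $(s+1)$-system of order $s^n$.

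\subsection{Cells}

Let $C$ be an abelian group with $m^2>1$ elements. Suppose that its non-zero elements are coloured with at least two colours, with $\xi$ and $-\xi$ coloured alike. The colour of a pair is that of its difference. A \emph{$j$-clique} is a set of $m$ elements in which all pairs have colour $j$. A \emph{$j$-matrix} is a relation in $C\times C$ all of whose rows and columns are $j$-cliques. We call $C$ a \emph{cell of order $m$} if it has a $j$-matrix for every colour $j$.

If $B$ and $B'$ are cliques of different colours, then subtraction $B\times B'\to C$ is injective, hence bijective. So \emph{cliques of different colours meet in exactly one element}.

Two matrices are \emph{orthogonal} if each row of one meets each row of the other, and similarly for columns. A matrix \emph{covers} a pair if one of its columns contains that pair. We write $f(C)$ for the least number $f$ such that, for each $j$, the pairs of colour $j$ can be covered with $f$ $j$-matrices.

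The simplest cells are the \emph{plane cells} $\F_Q^2$, obtained by colouring the $Q+1$ directions, every colour being used. A non-zero linear form has the colour of its kernel. A form $\lambda$ of colour $j$ gives the $j$-matrix $\lambda(\xi)=\lambda(\xi')$, and non-proportional forms give orthogonal matrices. In particular $f(\F_Q^2)\le Q$.

Suppose that a matrix $M_{xy}$ of $C$ is assigned to each edge $(x,y)$ of a relation $A$. \emph{Substitution} yields the relation in which $(x,\xi)$ is joined to $(y,\xi')$ if $(x,y)\in A$ and $(\xi,\xi')\in M_{xy}$. If $M_{xy}$ and $M_{\tilde xy}$ are orthogonal, then $(x,\xi)$ and $(\tilde x,\tilde\xi)$ have a common neighbour $(y,\xi')$, whatever $\xi$ and $\tilde\xi$ are.

A product of cells with the same colours is again a cell, when each element is given the colour of its first non-zero coordinate. Substituting $j$-matrices of $C$ into a $j$-matrix of $L$ yields a $j$-matrix of $L\times C$.

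\begin{lemma}\label{product}
Let $L$ have order $\ell$, and let $C$ have $d\ge2$ mutually orthogonal $j$-matrices for every $j$. Then
$$f(L\times C)\le f(L)\lceil\log_d\ell\rceil+\lceil f(C)/\ell\rceil.$$
\end{lemma}
\proof Split a $j$-matrix $M$ of $L$ into $\ell$ perfect matchings and number these in base $d$. For each digit position, substitute the $d$ orthogonal matrices according to that digit. Two edges at the same vertex differ in some digit. So we cover every pair whose distinct first coordinates are covered by $M$. For the pairs with equal first coordinates, substitute the members of a covering family of $C$, taken $\ell$ at a time, along the matchings of one $j$-matrix of $L$. \qed

\subsection{Main Results}

\begin{Theorem}\label{one}
Let $\Pi$ be a projective plane of order $r$, and let $s$ be a prime power with $(48r+2)/49\le s\le r$. Then there is a $(t,r)$-PH-plane over $\Pi$ in which $t>1$ is a power of $s$. In particular, if $r$ is sufficiently large, there is one with $t>1$ and $\gcd(t,r)=1$.
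\end{Theorem}

\begin{Theorem}\label{two}
Let $\Pi$ be a projective plane of prime power order $r$. The integers $t$ for which there is a $(t,r)$-PH-plane over $\Pi$ form a set of positive lower density.
\end{Theorem}

\section{Proof of the first main result}

The result will follow by repeated application of the next proposition.

\begin{prop}\label{step}
Let $k\ge2$ and $\mu\ge49$, and let $q$ be a prime power which is sufficiently large in terms of $k$ and $\mu$. If there is a $\mu$-complete $k$-system of order $q^2$, then there is a $(\mu-48)$-complete $(k+1)$-system of order $q^e$ for some $e\ge2$.
\end{prop}

We denote the given system by $(X,Y,A_1,\dots,A_k)$, so $|X|=|Y|=q^4$. The new colour will be $0$. Implied constants in this section depend only on $k$ and $\mu$.

Our first lemma supplies the bent lines. Replacing lines by unions of pieces of lines is an idea familiar from Ostrom's net replacement \cite{Ost}.

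\begin{lemma}\label{bent}
Let $Q=q^N$ with $N>q$. There exist a non-zero $\F_q$-linear map $h:\F_Q\to\F_q$, maps $E_\beta:\F_Q^2\to\F_Q$ for $\beta\in\F_q$, and a set $G$ of at least $Q/(2q^q)$ directions of $\F_Q^2$, with the following properties.
\begin{itemize}
\item[\rm(E1)] Every fibre of $E_\beta$ has $Q$ elements and determines no direction in $G$.
\item[\rm(E2)] For each $\xi$, the map $\beta\mapsto h(E_\beta(\xi))$ is a permutation of $\F_q$.
\item[\rm(E3)] If $\beta\ne\tilde\beta$ and $h(e)\ne h(\tilde e)$, then $E_\beta(\xi)=e$ and $E_{\tilde\beta}(\xi)=\tilde e$ for some $\xi$.
\end{itemize}
\end{lemma}
\proof At least $Q/2$ elements $\gamma$ have degree $N$ over $\F_q$. For such a $\gamma$, the $q+1$ elements $1$ and $1/(\gamma-\beta)$, $\beta\in\F_q$, are linearly independent over $\F_q$. Indeed, clearing denominators in a non-trivial relation would give a non-zero polynomial of degree at most $q$ vanishing at $\gamma$. Hence a random linear $h$ with $h(1)=1$ satisfies
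\begin{equation}\label{good}
h\bigl(1/(\gamma-\beta)\bigr)=0\quad\mbox{for all }\beta\in\F_q
\end{equation}
with probability $q^{-q}$. Fix $h$ such that (\ref{good}) holds for at least $Q/(2q^q)$ of these $\gamma$, and let $G$ consist of the corresponding directions $\{(a,z):z+\gamma a=0\}$.

Put $a^*=a$ if $h(a)\ne0$ and $a^*=a+1$ otherwise, and define
$$E_\beta(a,z)=z+\beta a^*.$$
Since $h(a^*)\ne0$, we have (E2). For (E3) take $a=(e-\tilde e)/(\beta-\tilde\beta)$, which satisfies $a^*=a$, and $z=e-\beta a$.

A fibre contains one element for each $a$. Suppose that the elements belonging to $a\ne\tilde a$ determine the direction in $G$ given by $\gamma$, so that $\gamma(a-\tilde a)=\beta(a^*-\tilde a^*)$. As $\gamma\ne\beta$, exactly one of $h(a)$ and $h(\tilde a)$ is zero, say $h(a)$. Then $a-\tilde a=\beta/(\gamma-\beta)$, and (\ref{good}) gives $h(a)=h(\tilde a)$, a contradiction. \qed

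Next we build a cell $C$ with colours $0,1,\dots,k$. Put $Q_0=q$, $Q_1=q^2$, $Q_2=q^3$ and $Q_{i+1}=Q_i^2$ for $i\ge2$. Then
\begin{equation}\label{sizes}
Q_i=qQ_1\cdots Q_{i-1}\qquad(i\ge2).
\end{equation}
Let $n_0$ be the least index with $Q_{n_0}\ge q^{q+1}$, and let $n=n_0+k$, so $n=O(\log q)$. For $1\le i\le n$ we make $L_i=\F_{Q_i}^2$ into a plane cell with at least $Q_{i-1}$ directions of each colour. For $i\le n_0$ this is done arbitrarily. For $i=n_0+j$ with $1\le j\le k$, we apply Lemma~\ref{bent} with $Q=Q_i$, and note that $|G|\ge qQ_{i-1}/2\ge kQ_{i-1}$. We give each colour other than $j$ exactly $Q_{i-1}$ directions from $G$, and give colour $j$ all remaining directions. By (E1), the fibres of the maps $E_\beta$ are $j$-cliques of $L_{n_0+j}$.

Set $C=L_1\times\dots\times L_n$, of order $m=Q_1\cdots Q_n$. Products of the matrices given by linear forms provide $Q_i$ mutually orthogonal $j$-matrices of $L_{i+1}\times\dots\times L_n$. Since $Q_{i+1}\le Q_i^2$, Lemma~\ref{product} and downward induction give $f(L_i\times\dots\times L_n)\le(n-i+1)Q_i$. Thus $f(C)\le nq^2$, although $C$ is very large. We exploit this as follows.

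\begin{lemma}\label{fill}
Let $\Gamma$ be a bipartite graph with at most $q^8$ vertices on each side and all degrees at least $q^3$, and let $0\le j\le k$. One can substitute $j$-matrices of $C$ into $\Gamma$ so that $(v,\xi)$ and $(\tilde v,\tilde\xi)$ have at least $\mu$ common neighbours whenever
\begin{itemize}
\item[\rm(a)] $v=\tilde v$ and $\xi-\tilde\xi$ has colour $j$, or
\item[\rm(b)] $v\ne\tilde v$ and these vertices have at least $q$ common neighbours in $\Gamma$.
\end{itemize}
\end{lemma}
\proof Let $\mathcal F$ consist of at most $nq^2$ $j$-matrices covering the pairs of colour $j$, together with their transposes. Let $N,N'$ be orthogonal $j$-matrices. Assign to each edge, independently and with probability $1/3$ each, the matrix $N$, the matrix $N'$, or a uniformly chosen member of $\mathcal F$.

The number of edges at a given vertex carrying a given member of $\mathcal F$ is binomial with mean at least $q/(6n)$. In case (b), the number of common neighbours at which the two edges carry $N$ and $N'$ is binomial with mean at least $2q/9$. By the Chernoff bound, each of these numbers is less than $\mu$ with probability at most $\exp(-cq/\log q)$, for a constant $c>0$. There are only polynomially many of them, so some assignment makes them all at least $\mu$. \qed

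Let $U$ and $H$ be two copies of one plane cell $\F_q^2$ with colours $1,\dots,k$, in which the directions are distributed as evenly as possible. An \emph{affine form of colour $j$} is a linear form of colour $j$ plus a constant. We colour $H\times C$ by the first non-zero coordinate, as before. The notions of $j$-clique and $j$-matrix apply to it for $1\le j\le k$, and cliques of different colours still meet exactly once. The next lemma is the heart of the construction.

\begin{lemma}\label{twist}
Let $1\le j\le k$. For $\beta\in\F_q$ and affine forms $\phi,\psi$ of colour $j$ on $H$, there are $j$-matrices $T(\beta,\phi,\psi)$ of $H\times C$ with the following properties.
\begin{itemize}
\item[\rm(T1)] The transpose of $T(\beta,\phi,\psi)$ is $T(\beta,\psi,\phi)$.
\item[\rm(T2)] The column of a given element is the product of a fibre of $\phi$ and a $j$-clique of $C$. The fibre does not depend on $\psi$, and it runs through all $q$ fibres of $\phi$ as $\beta$ runs through $\F_q$.
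\item[\rm(T3)] Suppose that $\beta\ne\tilde\beta$, that $\phi(w)\ne\tilde\phi(\tilde w)$, and that $\psi,\tilde\psi$ have non-proportional linear parts. Then, for all $\xi,\tilde\xi\in C$, the row of $(w,\xi)$ in $T(\beta,\phi,\psi)$ meets the row of $(\tilde w,\tilde\xi)$ in $T(\tilde\beta,\tilde\phi,\tilde\psi)$.
\end{itemize}
\end{lemma}
\proof Put $\nu=n_0+j$, and let $h$ and $E_\beta$ be the maps belonging to $L_\nu$. On each $L_i$ choose pairwise non-proportional forms $\lambda_{i\beta}$, $\beta\in\F_q$, of colour $j$. By (\ref{sizes}) there is a bijection
$$\iota:\F_q\times\F_{Q_1}\times\dots\times\F_{Q_{\nu-1}}\to\F_{Q_\nu}$$
such that $h\circ\iota$ is the first projection. Relate $(w,\xi)$ to $(w',\xi')$ when
\begin{align*}
\iota\bigl(\phi(w),\lambda_{1\beta}(\xi_1),\dots,\lambda_{\nu-1,\beta}(\xi_{\nu-1})\bigr)&=E_\beta(\xi'_\nu),\\
\iota\bigl(\psi(w'),\lambda_{1\beta}(\xi'_1),\dots,\lambda_{\nu-1,\beta}(\xi'_{\nu-1})\bigr)&=E_\beta(\xi_\nu),\\
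\lambda_{i\beta}(\xi_i)&=\lambda_{i\beta}(\xi'_i)\qquad(\nu<i\le n).
\end{align*}
Property (T1) is clear. A column is a product of lines of colour $j$ and one fibre of $E_\beta$, so it is a $j$-clique. Its factor in $H$ has equation $\phi(w)=h(E_\beta(\xi'_\nu))$, and (T2) follows from (E2).

For (T3) we must solve two such systems simultaneously for $(w',\xi')$. The two equations in the first line involve only the unknown $\xi'_\nu$, and they are solvable by (E3). The other lines prescribe the values of two non-proportional linear forms on $w'$ and on each $\xi'_i$ with $i\ne\nu$, so they are solvable too. \qed

We can now define the new system. Its two sets are
$$\widehat X=X\times U\times H\times C,\qquad\widehat Y=Y\times U\times H\times C,$$
each of size $(q^4m)^2$.

To define colour $0$, apply Lemma~\ref{fill} with $j=0$ to the complete bipartite graph $X\times Y$. In $\widehat A_0$ we join $(x,u,w,\xi)$ to $(y,u',w',\xi')$ if $u=u'$, $w=w'$, and $(x,\xi)$ is joined to $(y,\xi')$ by this substitution.

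Now fix $j\in\{1,\dots,k\}$. The data below depend on $j$, but we suppress this in the notation. Choose forms $\delta_b$, $b\in\F_q$, of colour $j$ on $\F_q^2$ such that each direction of colour $j$ is the kernel of at least one and at most $2k$ of them. Split $A_j$ into $q^2$ perfect matchings and label these bijectively with the pairs $(b,c)\in\F_q^2$. Each edge inherits the label of its matching. Let $B_j$ join $(x,u)$ to $(y,u')$ if $(x,y)\in A_j$ and its label $(b,c)$ satisfies
$$\delta_b(u-u')=c.$$
Note that for given $y,u,u'$ and $b$ there is exactly one such $x$, and for given $x,u,u'$ and $b$ exactly one such $y$. We obtain $\widehat A_j$ by substituting $j$-matrices of $H\times C$ into $B_j$, and we distinguish two kinds of edges.
\begin{itemize}
\item An edge is \emph{plain} if $u-u'=(a,0)$ for some $a\in\F_q$. On a plain edge we first substitute the matrix $\delta_a(w-w')=b$ of $H$. The plain edges then yield a graph $\Gamma_j$ between $X\times U\times H$ and $Y\times U\times H$, with $q^8$ vertices on each side and regular of degree $q^3$. Into $\Gamma_j$ we substitute $j$-matrices of $C$ by Lemma~\ref{fill}.
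\item On any other edge we substitute
$$T\bigl(b+\sigma_{u,u'},\ \phi_{y,u,u'},\ \psi_{x,u,u'}\bigr).$$
Here $\sigma_{u,u'}\in\F_q$, and $\phi_{y,u,u'}$ and $\psi_{x,u,u'}$ are affine forms of colour $j$, each depending only on the indicated indices.
\end{itemize}
All $k+1$ relations $\widehat A_j$ are regular of degree $q^4m$.

\begin{lemma}\label{cross}
For every choice of the labels and of $\sigma,\phi,\psi$, the relations $\widehat A_0,\dots,\widehat A_k$ satisfy {\rm(S1)}.
\end{lemma}
\proof Take two columns of different non-zero colours. A common element has its coordinate $x$ uniquely determined by (S1) for the given system. Then $u$ is the intersection of two lines of different colours, and $(w,\xi)$ is the intersection of two cliques of different colours. So there is exactly one common element.

Now take the column of $(y,u',w',\xi')$ in a colour $j\ne0$, and a column of colour $0$. The latter has constant coordinates $u$ and $w$, and consists of one $0$-clique of $C$ over each $x\in X$. The elements of the former with second coordinate $u$ lie over $q$ elements $x_b\in X$, one for each $b\in\F_q$. Over $x_b$ their third coordinates form a line $\ell_b$ of $H$, and over each point of $\ell_b$ lies a $j$-clique of $C$.

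The lines $\ell_b$ partition $H$. This is immediate if $u-u'=(a,0)$. Otherwise it follows from (T2), since $\sigma_{u,u'}$ and $\phi_{y,u,u'}$ do not depend on $b$. So $w\in\ell_b$ for exactly one $b$, and over $(x_b,u,w)$ the two cliques meet exactly once.

For rows we argue in the same way, using (T1) and the fact that $\psi_{x,u,u'}$ does not depend on $y$. \qed

\begin{lemma}\label{complete}
The labels and $\sigma,\phi,\psi$ can be chosen so that the new system is $(\mu-48)$-complete.
\end{lemma}
\proof For each colour, choose the labelling uniformly among all bijections, each $\sigma_{u,u'}$ uniformly in $\F_q$, and each affine form as $\delta_a+e$ with $(a,e)$ uniform in $\F_q^2$. All these choices are independent. The substitutions on the plain edges are made afterwards.

Consider distinct elements $(x,u,w,\xi)$ and $(\tilde x,\tilde u,\tilde w,\tilde\xi)$ of $\widehat X$. Two cases do not depend on chance.
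\begin{itemize}
\item[$(i)$] \textbf{Case $(u,w)=(\tilde u,\tilde w)$.} If $x\ne\tilde x$, Lemma~\ref{fill}(b) gives $\mu$ common neighbours in colour $0$. If $x=\tilde x$, Lemma~\ref{fill}(a) gives $\mu$ common neighbours in the colour of $\xi-\tilde\xi$.
\item[$(ii)$] \textbf{Case $(x,u)=(\tilde x,\tilde u)$ and $w\ne\tilde w$.} Let $j$ be the colour of $w-\tilde w$, and choose $a$ with $\delta_a(w-\tilde w)=0$. Then $(x,u,w)$ and $(x,u,\tilde w)$ have $q^2$ common neighbours in $\Gamma_j$ with $u'=u-(a,0)$, and Lemma~\ref{fill}(b) applies.
\end{itemize}

From now on assume $(x,u)\ne(\tilde x,\tilde u)$ and $(u,w)\ne(\tilde u,\tilde w)$. Call $u'$ \emph{admissible} if neither $u-u'$ nor $\tilde u-u'$ lies in $\F_q\times\{0\}$. This excludes at most $2q$ values. Call a common neighbour $(y,u')$ of $(x,u)$ and $(\tilde x,\tilde u)$ in $B_j$ \emph{successful} if $u'$ is admissible and the two matrices on its edges satisfy the hypotheses of (T3) for $w$ and $\tilde w$. Each successful $(y,u')$ yields a common neighbour of our two elements, simultaneously for all $\xi$ and $\tilde\xi$.

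Given the labels, a common neighbour with admissible $u'$ is unsuccessful with probability $O(1/q)$. Indeed, the two forms $\psi$ are independent, so their linear parts are proportional with probability at most $2k/q$. If $u\ne\tilde u$, the two numbers $\sigma$ and the two forms $\phi$ are independent, so $\beta=\tilde\beta$ and $\phi(w)=\tilde\phi(\tilde w)$ each have probability $1/q$. If $u=\tilde u$, then $x\ne\tilde x$ forces $b\ne\tilde b$, hence $\beta\ne\tilde\beta$. In that case $\phi=\tilde\phi$ and $w\ne\tilde w$, so $\phi(w)=\phi(\tilde w)$ has probability at most $2k/q$. Note that only those $\sigma,\phi,\psi$ with last index $u'$ are involved.

\begin{itemize}
\item[$(iii)$] \textbf{Case $x=\tilde x$.} Let $j$ be the colour of $u-\tilde u$, and choose $b$ with $\delta_b(u-\tilde u)=0$. For every $u'$, the edge at $x$ with label $(b,\delta_b(u-u'))$ gives a common neighbour $(y,u')$. Fix $\mu$ admissible values of $u'$. Given the labels, their outcomes are independent. So the probability that at least $17$ of them are unsuccessful is $O(q^{-17})$.

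\item[$(iv)$] \textbf{Case $x\ne\tilde x$.} Let $y_1,\dots,y_\mu$ be common neighbours of $x$ and $\tilde x$ in some $A_j$. Let $(b_i,c_i)$ and $(\tilde b_i,\tilde c_i)$ be the labels of $(x,y_i)$ and $(\tilde x,y_i)$. If $\delta_{b_i}$ and $\delta_{\tilde b_i}$ are not proportional, there is a unique $u'_i$ with
$$\delta_{b_i}(u-u'_i)=c_i,\qquad\delta_{\tilde b_i}(\tilde u-u'_i)=\tilde c_i.$$
Say that $i$ \emph{fails} if the two forms are proportional or $(y_i,u'_i)$ is unsuccessful.

Each index involves two distinct matchings, and each matching is involved in at most two indices. Hence among any $49$ indices there are $17$ which involve $34$ distinct matchings. Fix $17$ such indices. In bounding the probability that they all fail, we may treat the $34$ labels as independent and uniform, at the cost of a factor $2$.

We expose the indices one at a time. Whatever happened before, the next two forms are proportional with probability at most $2k/q$. If they are not, then $b_i\ne\tilde b_i$, and $u'_i$ is uniform in $U$ because $(c_i,\tilde c_i)$ is uniform. So $u'_i$ is inadmissible or equal to an earlier one with probability at most $(2q+16)/q^2$. Otherwise the data with last index $u'_i$ are still unexposed, and $i$ fails with probability $O(1/q)$. Thus all $17$ indices fail with probability $O(q^{-17})$. There are at most $\binom{\mu}{17}$ such sets, so the probability that at least $49$ indices fail is also $O(q^{-17})$.
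\end{itemize}

There are at most $q^{16}$ pairs of triples $(x,u,w)$, $(\tilde x,\tilde u,\tilde w)$. By (T1), the same argument applies to $\widehat Y$ with the roles of $\phi$ and $\psi$ interchanged. So the new system is $(\mu-48)$-complete with probability $1-O(1/q)$. \qed

Since $q^4m$ is a power of $q$, Lemmas~\ref{cross} and~\ref{complete} prove Proposition~\ref{step}.

To obtain Main Result~\ref{one}, start with the classical $s$-complete $(s+1)$-system of order $s^{2^b}$, with $b$ large, and apply the proposition $r-s$ times. At each step the order remains a power of $s$ and does not decrease, and its exponent loses at most one factor $2$. So it is always the square of a sufficiently large prime power. We end with an $(r+1)$-system which is $(s-48(r-s))$-complete. As $s-48(r-s)\ge2$, Lemma~\ref{plane} gives the required plane. For large $r$, the prime number theorem provides a prime $s$ with $(48r+2)/49\le s<r$, and this prime does not divide $r$. \qed

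\section{Proof of the second main result}

Put $s=r$ and $K=(s+1)s^2$. All cells in this section have $K$ colours, and implied constants depend only on $K$. We first reduce the problem to finding many cells with bounded $f$.

\begin{lemma}\label{tags}
Let $C$ be a cell of order $m$ with $4f(C)\le s^{n-3}$. Then there is a $2$-complete $(s+1)$-system of order $s^nm$.
\end{lemma}
\proof Take the classical system of order $s^n$, and write $a_i$ for the coefficient of $\eps^i$ in $a\in R$. Give an edge of colour $j\in\F_s$ from $(a,z)$ to $(a',z')$ the \emph{tag}
$$\bigl(j,\ a_0-a'_0,\ (aa')_{n-1}+a_1a_2+a'_1a'_2\bigr).$$
For $j=\infty$ use $z,z'$ in place of $a,a'$. We identify the $K$ tags with the colours of $C$.

When $a$ and all coefficients of $a'$ except $a'_1,a'_2$ are fixed, the third entry is $a'_1a'_2$ plus an affine function, so it takes every value. Hence each tag occurs at least $s^{n-3}$ times at each vertex of $X$, and likewise of $Y$. The edges with a given tag can therefore be divided into $4f(C)$ classes, each meeting every vertex. (Split each vertex into vertices of degree at most $4f(C)$, one of them with exactly this degree, and apply K\"onig's theorem.) Along these classes we substitute the members of a covering family for that tag and their transposes, each twice.

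Since cliques of different colours meet once, (S1) is preserved. Two elements over the same vertex have two common neighbours by construction. For two distinct vertices on the same side it suffices to find two common neighbours at which their edges have different tags, as matrices of different colours are orthogonal. By symmetry we may assume that the common neighbours are given by (\ref{coset}). If $i=0$, the second entries of the tags differ at all $s$ of them. If $i\ge1$, the difference of the third entries is $((a-\tilde a)a')_{n-1}$ plus a constant. This is a non-constant affine function on the coset (\ref{coset}), so it is non-zero $s^i(s-1)\ge2$ times. \qed

The following cells have almost arbitrary order and can be covered by few matrices. Treating squares and non-squares differently is a device taken from the theory of quadratic orthomorphisms, see \cite{Eva}.

\begin{lemma}\label{log}
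Let $p$ be a sufficiently large prime, and let $m\ge1$ have no prime factor $\le2K$. There is a cell $L(p,m)$ of order $pm$ with two orthogonal matrices of each colour, such that $f(L(p,m))=O(p^4\log pm)$.
\end{lemma}
\proof The group is $\F_p^2\times\Z_m^2$. For $1\le\gamma\le2K$, let the form $\kappa_\gamma(a,z)=z+\gamma a$ act on both factors. The kernels have $pm$ elements and meet pairwise trivially. Give colour $j\in\{1,\dots,K\}$ to the non-zero elements in the kernels of $\kappa_{2j-1}$ and $\kappa_{2j}$. Call the elements outside all kernels \emph{free}, and give them colour $1$. The matrices $\kappa_\gamma(\xi)=\kappa_\gamma(\xi')$ are mutually orthogonal and cover all pairs whose difference is not free.

Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. By Weil's bound \cite[Theorem 5.41]{LN}, each sequence of $2K$ signs equals $(\chi(z+1),\dots,\chi(z+2K))$ for $2^{-2K}p+O(\sqrt p)>0$ values of $z$. Choose independent uniformly random maps $\eta_\gamma:\Z_m\to\{\pm1\}$. Then, for each $x\in\Z_m^2$, choose $g(x)\in\F_p^2$ independently and uniformly subject to
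$$\chi(\kappa_\gamma(g(x)))=\eta_\gamma(\kappa_\gamma(x))\qquad(1\le\gamma\le2K).$$
Writing $x=(x_1,x_2)$, we relate $(v,x)$ to $(v',x')$ if $v-v'=\lambda g(x)$ for some $\lambda\in\F_p$, and
$$x_1=x'_1\ \mbox{ if }\chi(\lambda)\ne-1,\qquad x_1=x'_2\ \mbox{ if }\chi(\lambda)=-1.$$
All rows and columns have $pm$ elements, and we claim that each $\kappa_\gamma$ is injective on them. In a row, $\kappa_\gamma(v')$ determines $\lambda$, hence one coordinate of $x'$, and $\kappa_\gamma(x')$ determines the other. In a column, $\kappa_\gamma(v)$ and $\kappa_\gamma(x)$ determine $\chi(\lambda)$, hence $x_1$, hence $x$, and finally $\lambda$. So the relation is a $1$-matrix.

Let $(v,x)$ and $(\tilde v,\tilde x)$ have a free difference, and put $\Delta=v-\tilde v$. If $x=\tilde x$, then no $\kappa_\gamma(\Delta)$ vanishes, and the pair is covered when $g(x)=\Delta$. This has probability at least $2^{-2K}p^{-2}$.

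If $x\ne\tilde x$, fix a non-square $\theta$. At most one index $\gamma_0$ satisfies $\kappa_{\gamma_0}(x)=\kappa_{\gamma_0}(\tilde x)$, and then $\kappa_{\gamma_0}(\Delta)\ne0$. Since $p>4K$, we can choose $e\in\F_p^2$ such that no $\kappa_\gamma$ vanishes on $e$ or on $\tilde e=(e-\Delta)/\theta$, and such that $\kappa_{\gamma_0}(e)=\kappa_{\gamma_0}(\Delta)/(1-\theta)$ if $\gamma_0$ exists. The last condition gives $\kappa_{\gamma_0}(e)=\kappa_{\gamma_0}(\tilde e)$. Hence the signs required for $g(x)=e$ and $g(\tilde x)=\tilde e$ are compatible, and this event has probability at least $2^{-4K}p^{-4}$. When it occurs, both elements lie in the column of $(v-e,(x_1,\tilde x_1))$.

As there are at most $(pm)^4$ pairs, $O(p^4\log pm)$ independent samples cover all free pairs with positive probability. \qed

It remains to arrange the prime factors of a typical integer into a product of such cells. Let $\delta>0$ be the density of the integers with no prime factor $\le2K$. Choose a large constant $y_0$, define $\log y_{i+1}=(\log y_i)^2$, and let $I_i$ be the set of primes in $(y_i,y_{i+1}]$. By Mertens' theorem,
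$$S_i:=\sum_{p\in I_i}1/p\ge2^{i-1}\log\log y_0.$$
Let $x$ be large, and let $l$ be least with $y_l\ge(\log x)^3$. Then $l\ge3$ and $y_{l+1}\le x$. Write $\omega_i(m)$ for the number of primes in $I_i$ dividing $m$. The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Ten} gives $\sum_{m\le x}(\omega_i(m)-S_i)^2=O(xS_i)$ for $i\le l$. So $\omega_i(m)\le1$ for only $O(x/S_i)$ integers $m\le x$. Summing over $i$, we see that for $y_0$ large enough at least $\delta x/2$ integers $m\le x$ have no prime factor $\le2K$ and have two prime factors in each of $I_0,\dots,I_l$.

Write such an integer as $m=\prod_{i=3}^{l+1}p_im_i$, where $p_i\in I_{i-3}$, where $m_i\in I_i$ for $i\le l$, and where $m_{l+1}$ is the remaining cofactor. Put $L_i=L(p_i,m_i)$, $\ell_i=p_im_i$ and
$$g_i=f(L_i)\lceil\log_2\ell_i\rceil=O(p_i^4\log^2\ell_i).$$
Let $4\le i\le l+1$ and $y=y_{i-1}$. We have $p_i\le\exp\sqrt{\log y}$. Also $\log\ell_i\le2(\log y)^4$ if $i\le l$, and $\log\ell_i\le\log x\le y^{1/3}$ if $i=l+1$. For $y_0$ large it follows that $g_i+1\le y<\ell_{i-1}$.

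Lemma~\ref{product} with $d=2$ and downward induction now give $f(L_i\times\dots\times L_{l+1})\le g_i+1$ for $3\le i\le l+1$. In particular, there is a cell of order $m$ with $f\le g_3+1$, and $g_3$ is bounded independently of $m$ and $x$. By Lemmas~\ref{tags} and~\ref{plane}, there is a fixed $n$ such that a $(r^nm,r)$-PH-plane over $\Pi$ exists for at least $\delta x/2$ integers $m\le x$, for all large $x$. This proves Main Result~\ref{two}. \qed

\section{Examples and remaining cases}

Main Result~\ref{one} applies to the pairs $(r,s)=(103,101)$, $(128,127)$ and $(257,256)$. For instance, there is a PH-plane over $\mathsf{PG}(2,257)$ with $t>1$ a power of $2$, and one over $\mathsf{PG}(2,128)$ with $t>1$ odd. Deleting a neighbour class of lines together with their points turns a $(t,r)$-PH-plane into an affine Hjelmslev plane with the same invariants \cite{Dr74}. So both main results carry over to affine Hjelmslev planes.

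Our results do not determine all invariant pairs. The values of $t$ in Main Result~\ref{one} are very large, and the loss of $48$ in Proposition~\ref{step} means that we obtain no coprime invariants for small $r$. In particular, we do not know whether a $(t,2)$-PH-plane exists for some odd $t>1$.

\end{document}
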